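\documentclass[preprint,secnumarabic,amssymb,amsmath,nobibnotes,aps,pre,floatfix]{revtex4}
\usepackage{bm}

\begin{document}

\title{On the validity of the min-max expression of the microcanonical entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The min-max expression obtains the microcanonical entropy from an integral
representation of the canonical partition function. It is known to agree with
the large deviation expression for particular representations. Here general
representations are treated rigorously. Microcanonical equilibria and min-max
points are proved to coincide under an explicit inequality, which is optimal up
to a constant factor, and the expression is proved at all energies under a
condition at complex temperature. Analyticity alone is shown to determine the
entropy near the coexisting phases of a first order transition. This proves,
for such transitions, a conjecture of Leyvraz and Ruffo on short range systems.
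An exact example shows that analyticity alone does not suffice at all energies.
\end{abstract}

\maketitle

When the interactions are of long range, the microcanonical entropy cannot in
general be recovered from the canonical free energy. The entropy may be
nonconcave, the specific heat may be negative, and the Legendre transform then
returns only a concave envelope~\cite{heth,elht,cdr}. The canonical partition
function is nevertheless the easier object to compute, and it contains more
information than its leading exponential order. One would like to know how much
of the entropy can be read from the form in which it is usually obtained, an
integral over a few order parameters.

Two expressions of the entropy per particle are in common use. The large
deviation expression maximizes the entropy of a macrostate at fixed
energy~\cite{elht,bbdr}. The min-max expression, due to Leyvraz and
Ruffo~\cite{leru}, starts from
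\begin{equation}\label{rep}
Z_N(\beta)=C_N\int {\rm d}y\,{\rm e}^{N\phi(\beta,y)},\qquad y\in\mathbb{R}^r,
\end{equation}
with an analytic Landau function $\phi$ and a subexponential factor $C_N$, and
reads
\begin{equation}\label{minmax}
s(\epsilon)=\sup_y\,\inf_\beta\,[\beta\epsilon+\phi(\beta,y)].
\end{equation}
Its derivation is a formal saddle point argument, in which complex saddles are
discarded because they would make the density of states oscillate.
Campa~\cite{campa} considered Hamiltonians made of a kinetic term and
configurational mean-field terms. He constructed one function $\phi$ for which
(\ref{minmax}) reduces to the large deviation expression, and noted that other
choices are possible. The method has since been reviewed and
extended~\cite{cdr,cghrt}.

Related prescriptions use the metastable branches of the free
energy~\cite{touch}, or a formal inversion of a sum of exponentials~\cite{tht}.
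If (\ref{rep}) is a mixture of partition functions of positive measures, the
large deviation theory of mixtures~\cite{dinz,bigg} offers a rigorous route, but
nothing in (\ref{rep}) requires this structure. The Gaussian
ensemble~\cite{hether,cett} rigorously gives the entropy wherever it has a
supporting parabola, provided that the Gaussian free energy is known. Touchette
wrote the Gaussian partition function as an integral over complex temperatures,
and pointed out the difficulty of evaluating it~\cite{touch}. We know of no
proof of (\ref{minmax}), or of a substitute for it, for a general analytic
$\phi$.

Our purpose is to determine when the min-max expression is correct. We evaluate
the Gaussian integral just mentioned for a general representation, and deduce an
equivalence between microcanonical equilibria and min-max points (Theorem~1). We
then prove (\ref{minmax}) at all energies for a class of representations that
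includes the one of Ref.~\cite{campa} (Theorem~2). Finally we find what follows
from analyticity alone (Theorem~3), and show by an example what does not.

Some hypothesis is certainly needed. Take the rotor model
$H=\sum_i p_i^2/2-|\sum_i{\rm e}^{{\rm i}q_i}|^2/2N$. The Hubbard-Stratonovich
transformation gives (\ref{rep}), with $r=2$, $C_N=N/2\pi\beta$ and
\begin{equation}
\phi=\frac12\ln\frac{2\pi}{\beta}-\frac{|y|^2}{2\beta}+\ln\,[2\pi I_0(|y|)].
\end{equation}
For $y\neq0$ the infimum over $\beta>0$ in (\ref{minmax}) is $-\infty$. The
formula thus gives $s=-\infty$ for $-1/2<\epsilon\le0$, where the entropy is
finite. The substitution $y\to\beta y$ repairs this, so that (\ref{minmax}) is
not even invariant under changes of the integration variable.

Let us first fix the setting. Let $\Omega_N$ be the positive measure that gives
the phase space volume, or the number of states, as a function of the energy per
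particle, so that
$Z_N(\beta)=\int{\rm e}^{-N\beta\epsilon}\,\Omega_N({\rm d}\epsilon)$. Put
\begin{equation}
\overline{s}(\epsilon)=\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N
\ln\Omega_N\big((\epsilon-\delta,\epsilon+\delta)\big),
\end{equation}
and define $\underline{s}$ in the same way with $\liminf$. When the two agree we
write $s(\epsilon)$. The existence of $s$ is not assumed.

Let $J$ be a compact interval, $b$ an interior point of $J$ with
$Z_N(b)<\infty$, and $Y$ a compact metric space. Given $\tau>0$, $K\ge0$ and
$\ell\in\mathbb{R}$, we consider representations with the following properties
for large $N$.
\begin{itemize}
\item[(H1)] The finite measures $\mu_N$ on $Y$ obey the large deviation bounds
with an upper semicontinuous function $\sigma\not\equiv-\infty$. That is,
$\limsup N^{-1}\ln\mu_N(C)\le\max_C\sigma$ for closed $C$, and
$\liminf N^{-1}\ln\mu_N(O)\ge\sup_O\sigma$ for open $O$.
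\item[(H2)] The continuous functions $z_N(\beta,y)$ are holomorphic in $\beta$
near the rectangle $J+{\rm i}[-\tau,\tau]$. In a fixed complex neighborhood of
$J$ one has $z_N={\rm e}^{N\phi_N}$, where $\phi_N$ is continuous, holomorphic
in $\beta$, real for real $\beta$, and converges uniformly to $\phi$.
\item[(H3)] Uniformly for $\beta\in J$, $|t|\le\tau$ and $y\in Y$,
\[
|z_N(\beta+{\rm i}t,y)|\le\exp N[\phi(\beta,y)+Kt^2/2+o(1)].
\]
\item[(H4)] For $|t|\le\tau$,
\[
\Big|Z_N(b+{\rm i}t)-\int z_N(b+{\rm i}t,y)\,\mu_N({\rm d}y)\Big|
\le{\rm e}^{N\ell}.
\]
\end{itemize}
The Landau function is $\Phi=\phi+\sigma$, and we set
$\psi(\beta)=\max_y\Phi(\beta,y)$. For Lebesgue measure $\sigma=0$. The
functions $z_N$ need not be Laplace transforms of positive measures. For $K=0$,
(H3) is the ridge property of such transforms~\cite{linnik}, and $K$ measures
its failure. Expanding (H3) at small $t$ gives $\partial_\beta^2\phi\ge-K$ on
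$J$.

Fix an energy $\epsilon$ and a number $\gamma>0$ such that $a=1/\gamma-K>0$. The
Gaussian partition function is
\begin{equation}
W_N(\gamma)=\int{\rm e}^{-N[b\epsilon'+\gamma(\epsilon'-\epsilon)^2/2]}\,
\Omega_N({\rm d}\epsilon').
\end{equation}
The function
\begin{equation}
F(\beta,y)=\phi(\beta,y)+\epsilon(\beta-b)+\frac{(\beta-b)^2}{2\gamma}
\end{equation}
satisfies $\partial_\beta^2F\ge a$ on $J$. It therefore has a unique minimizer
$\beta_*(y)\in J$, continuous in $y$; call the minimum $F^*(y)$. Define
\begin{equation}\label{GL}
{\cal G}(\gamma)=\max_y\,[F^*(y)+\sigma(y)],\qquad
L(\gamma)=\max\{\ell,\ \psi(b)-a\tau^2/2\}.
\end{equation}
Thus ${\cal G}$ is a regularized min-max, which involves only real values of
$\beta$. The level $L$ will bound all the other contributions.

\medskip\noindent
{\bf Lemma.} {\it One has $\limsup N^{-1}\ln W_N\le\max\{{\cal G},L\}$. If
${\cal G}>L$, and $\beta_*(y)$ is interior to $J$ for every maximizer $y$ in
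(\ref{GL}), then $N^{-1}\ln W_N\to{\cal G}$. The condition on $\beta_*$ follows
from ${\cal G}>L$ when $J\supset[b-\tau,b+\tau]$.}
\medskip

To prove this, we start from the identity
\begin{equation}
W_N=\sqrt{\frac{N}{2\pi\gamma}}\int_{-\infty}^{\infty}{\rm d}t\,
Z_N(b+{\rm i}t)\,{\rm e}^{N({\rm i}\epsilon t-t^2/2\gamma)}.
\end{equation}
Positivity of $\Omega_N$ gives $|Z_N(b+{\rm i}t)|\le Z_N(b)$. By (H4) and
Varadhan's lemma~\cite{dz}, $Z_N(b)\le\exp N[\max\{\psi(b),\ell\}+o(1)]$. The
range $|t|>\tau$ thus contributes at most
${\rm e}^{-N\tau^2/2\gamma}Z_N(b)\le{\rm e}^{N(L+o(1))}$. In the range
$|t|\le\tau$ we replace $Z_N$ by $\int z_N\,{\rm d}\mu_N$, with an error of at
most ${\rm e}^{N\ell}$.

For each $y$ it remains to integrate
$z_N(\beta,y)\exp N[\epsilon(\beta-b)+(\beta-b)^2/2\gamma]$ from $b-{\rm i}\tau$
to $b+{\rm i}\tau$. By (H3), the modulus of this integrand at $\beta+{\rm i}t$
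is at most
\begin{equation}\label{bound}
\exp N[F(\beta,y)-at^2/2+o(1)].
\end{equation}
Define $F_N$ as $F$, with $\phi_N$ in place of $\phi$. By Cauchy's estimates its
$\beta$ derivatives converge uniformly on $J$, so that
$\partial_\beta^2F_N\ge3a/4$ for large $N$. Its minimizer $\beta_N(y)$ and its
minimum $F_N^*(y)$ converge uniformly to $\beta_*(y)$ and $F^*(y)$.

We move the segment of integration to ${\rm Re}\,\beta=\beta_N(y)$, adding two
horizontal sides at $t=\pm\tau$. Between $b$ and $\beta_N(y)$, convexity gives
$F(\beta,y)\le\phi(b,y)+o(1)$. By (\ref{bound}), the horizontal sides contribute
at most $\exp N[\psi(b)-a\tau^2/2+o(1)]$ after integration over $y$. Hence
\begin{equation}\label{WV}
W_N=\int V_N(y)\,\mu_N({\rm d}y)+O\big({\rm e}^{N(L+o(1))}\big),
\end{equation}
where $V_N(y)$, the contribution of the new vertical segment, is real by
conjugation symmetry.

Taylor's formula provides $t_0>0$, independent of $N$ and $y$, such that
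${\rm Re}\,F_N(\beta+{\rm i}t,y)\le F_N(\beta,y)-at^2/4$ for $\beta\in J$ and
$|t|\le t_0$. By (\ref{bound}), the range $t_0\le|t|\le\tau$ is exponentially
smaller than ${\rm e}^{NF_N^*}$. It follows that
$|V_N|\le C{\rm e}^{NF_N^*}$, and Varadhan's lemma gives the upper bound.

If $\beta_N(y)$ is interior to $J$, then $\partial_\beta F_N$ vanishes there.
The substitution $t=v/\sqrt N$ and dominated convergence give, uniformly over
such $y$,
\begin{equation}\label{positive}
V_N(y)=\big[\gamma\,\partial_\beta^2F_N(\beta_N(y),y)\big]^{-1/2}\,
{\rm e}^{NF_N^*(y)}\,(1+o(1)).
\end{equation}
These terms are positive, so they cannot cancel. Let $Y_1$ be the closed set on
which $\beta_*(y)$ is within $\eta$ of an end of $J$. If no maximizer has
$\beta_*$ at an end, compactness and upper semicontinuity give
$\max_{Y_1}(F^*+\sigma)<{\cal G}$ for small $\eta$. Then $Y_1$ is negligible in
(\ref{WV}), and (\ref{positive}) holds on its complement. The lower bound in
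(H1), applied near one maximizer, gives the limit.

Finally, suppose that $|\beta_*(y)-b|\ge\tau$. Strong convexity gives
$F^*(y)\le\phi(b,y)-a\tau^2/2$, and so $F^*(y)+\sigma(y)\le L$. Such a $y$ is
not a maximizer when ${\cal G}>L$. This completes the proof of the Lemma.

We can now compare the two ensembles. For a candidate value $S$ of the entropy at
the energy $\epsilon$, let $\Delta=\psi(b)+b\epsilon-S$. This is the excess of
its reduced free energy over the canonical one at inverse temperature $b$.

\medskip\noindent
{\bf Theorem 1.} {\it Assume (H1)--(H4) with $J\supset[b-\tau,b+\tau]$ and
$K\gamma<1$. Suppose that $S-b\epsilon>\ell$ and
\begin{equation}\label{crit}
2\gamma\Delta<(1-K\gamma)\,\tau^2 .
\end{equation}
Then the following statements are equivalent, and they imply that $s(\epsilon)$
exists.
\begin{itemize}
\item[(A)] $\overline{s}(\epsilon)=S$, and
$\overline{s}(\epsilon')\le S+b(\epsilon'-\epsilon)+
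\gamma(\epsilon'-\epsilon)^2/2$ for all $\epsilon'$.
\item[(B)] There is $y\in Y$ such that $\partial_\beta\phi(b,y)=-\epsilon$ and
$\Phi(b,y)={\cal G}(\gamma)=S-b\epsilon$.
\end{itemize}}
\medskip

Statement (B) says that the min-max (\ref{GL}) is attained at $(b,y)$. For
smooth $\Phi$ and interior $y$, this is a real stationary point of
$\beta\epsilon+\Phi$.

The assumptions on $S$ mean that $S-b\epsilon>L(\gamma)$. They therefore
continue to hold for $\gamma'\in[\gamma,\gamma_1]$, with some
$\gamma_1>\gamma$ such that $K\gamma_1<1$.

Assume (B). The function ${\cal G}$ is nonincreasing. Also
${\cal G}(\gamma')\ge\Phi(b,y)$, because $b$ minimizes $F(\cdot,y)$ for every
such $\gamma'$. Thus ${\cal G}=S-b\epsilon$ on $[\gamma,\gamma_1]$, and by the
Lemma both $W_N(\gamma)$ and $W_N(\gamma_1)$ have this exponent. The part of
$W_N(\gamma_1)$ that comes from $|\epsilon'-\epsilon|\ge\delta$ is at most
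${\rm e}^{-N(\gamma_1-\gamma)\delta^2/2}W_N(\gamma)$, and is negligible. Hence
\[
\Omega_N\big((\epsilon-\delta,\epsilon+\delta)\big)
=\exp N[S+O(\delta)+o(1)],
\]
that is, $s(\epsilon)=S$. Restricting $W_N(\gamma)$ to a small interval around
$\epsilon'$ gives the inequality in (A).

Assume now (A). Cover a large compact energy range by finitely many small
intervals, and bound the rest by means of $Z_N(b)$. This gives, for
$\gamma'\ge\gamma$,
\begin{equation}
\limsup\frac1N\ln W_N(\gamma')
=\sup_{\epsilon'}\Big[\overline{s}(\epsilon')-b\epsilon'
-\frac{\gamma'}{2}(\epsilon'-\epsilon)^2\Big]=S-b\epsilon .
\end{equation}
For $\gamma'\in[\gamma,\gamma_1]$, the first part of the Lemma yields
${\cal G}(\gamma')\ge S-b\epsilon>L(\gamma')$, and the second part then yields
${\cal G}(\gamma')=S-b\epsilon$. Let $y$ be a maximizer for $\gamma_1$. Since
${\cal G}(\gamma)={\cal G}(\gamma_1)$, the minimum $F^*(y)$ is the same for
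$\gamma$ and $\gamma_1$. But increasing $\gamma$ strictly lowers $F(\beta,y)$ at
every $\beta\ne b$. The minimizer must therefore be $\beta_*(y)=b$, which is
(B). This proves Theorem~1.

For $K=0$ the result can be stated directly in terms of the min-max expression
\[
s_J(\epsilon)=\max_y\min_{\beta\in J}[\beta\epsilon+\Phi(\beta,y)].
\]
Write $(\beta-b)^2/2\gamma$ as the maximum over $\epsilon'$ of
$(\beta-b)(\epsilon'-\epsilon)-\gamma(\epsilon'-\epsilon)^2/2$. Since $\phi$ is
now convex in $\beta$, the minimax theorem gives
\begin{equation}
{\cal G}(\gamma)=\max_{\epsilon'}\Big[s_J(\epsilon')-b\epsilon'
-\frac{\gamma}{2}(\epsilon'-\epsilon)^2\Big].
\end{equation}
By the last step of the proof, (B) is then equivalent to (A) with $s_J$ in place
of $\overline{s}$. {\it Thus the entropy and the min-max expression have the
same supporting parabolas, among those with $S-b\epsilon>\ell$ and
$2\gamma\Delta<\tau^2$.} No canonical stability is required of $y$, so that
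states of negative specific heat are included.

Condition (\ref{crit}) can be improved at most by a constant factor. To see
this, fix $\gamma,\Delta>0$ and put $w=\sqrt{2\Delta/\gamma}$. Take $Y=[-w,w]$,
$z_N={\rm e}^{-N\beta y}$, $b=K=0$, $\sigma(y)=\gamma y^2/2-\Delta$, and
$J\supset[-\gamma w,\gamma w]$. Let $y_0,\dots,y_\nu$ be equally spaced from
$0.9w$ to $w$, with $\nu=\lfloor N\Delta/10\rfloor$, and let
\[
\mu_N={\rm e}^{N\sigma(y)}{\rm d}y+\sum_j{\rm e}^{N\sigma(y_j)}\delta_{y_j}.
\]
Then $F^*+\sigma\equiv-\Delta$ for $\epsilon=0$, and (B) holds with $y=0$ and
$S=-\Delta$.

Let $\lambda_N$ be the restriction of $\mu_N$ to $|y|<w/2$, whose mass is at
most $w{\rm e}^{-3N\Delta/4}$. With $P_j$ the Lagrange polynomials of the nodes,
define
\begin{equation}
\Omega_N=\mu_N-\lambda_N+\sum_j\Big(\int P_j\,{\rm d}\lambda_N\Big)\delta_{y_j}.
\end{equation}
On $Y$ one has
$\sum_j|P_j|\le(40\nu)^\nu/\nu!\le{\rm e}^{5\nu}\le{\rm e}^{N\Delta/2}$. The
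added weights are thus at most $w{\rm e}^{-N\Delta/4}$ in modulus, while the
atoms of $\mu_N$ are at least ${\rm e}^{-0.19N\Delta}$. So $\Omega_N$ is
positive for large $N$, and $s(0)=-\infty$. For $|t|\le\tau$, the interpolation
error of ${\rm e}^{-{\rm i}Nty}$ is at most
\[
\frac{(2N\tau w)^{\nu+1}}{(\nu+1)!}\le
\Big(\frac{20{\rm e}\tau w}{\Delta}\Big)^{\nu+1}.
\]
This is at most ${\rm e}^{-2N\Delta}$ when $\tau^2\le c_0\gamma\Delta$, with a
universal $c_0>0$. In that range (H1)--(H4) hold with $\ell=-2\Delta$, and (B)
is true while (A) is false.

When $K=0$ and $\tau$ can be taken arbitrarily large, every restriction on the
energy disappears.

\medskip\noindent
{\bf Theorem 2.} {\it Let $I$ be an open interval containing $b$. Assume
(H1)--(H3) with $K=0$, for every compact $J\subset I$ and every $\tau$, and
assume that $Z_N=\int z_N\,{\rm d}\mu_N$ on the line ${\rm Re}\,\beta=b$. At
each finite end of $I$, let $\phi\to+\infty$ uniformly in $y$. Then, for every
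$\epsilon$, the entropy exists and
\begin{equation}\label{global}
s(\epsilon)=\sup_y\,\inf_{\beta\in I}\,[\beta\epsilon+\Phi(\beta,y)].
\end{equation}
The same holds for $Y=\mathbb{R}^r$, with the uniformity requirements and the
upper bound in (H1) imposed on bounded sets of $y$, provided that for every
$\tau$}
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_{N\to\infty}\frac1N\ln\sup_{|t|\le\tau}
\int_{|y|>R}|z_N(b+{\rm i}t,y)|\,\mu_N({\rm d}y)=-\infty .
\end{equation}

For the proof, fix $\gamma$ and let $Y$ be compact. By convexity,
$\phi(\beta,y)\ge\phi(b,y)-C|\beta-b|$. Hence $F\to+\infty$ at both ends of $I$,
uniformly in $y$, and $J$ can be chosen so that all minimizers are interior.
Taking $\tau$ large and $\ell$ very negative, the Lemma gives
$N^{-1}\ln W_N(\gamma)\to{\cal G}(\gamma)$, with the minimum in $F^*$ taken over
all of $I$.

For $Y=\mathbb{R}^r$ we apply the same argument to the ball $|y|\le R+1$. By
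(\ref{tail}), $\ell$ can be made as negative as desired by increasing $R$. The
lower bound in (H1) gives $F^*+\sigma\le\Phi(b,\cdot)\le\ell$ for $|y|>R$. The
maximizers are therefore inside the ball, and the Lemma used that lower bound
only near a maximizer. The superlevel sets of $\Phi(b,\cdot)$ are compact for
the same reason.

Now let $\gamma\to\infty$. The upper semicontinuous functions $F^*+\sigma$
decrease and have compact superlevel sets, so that their maximum commutes with
the limit. Thus ${\cal G}(\gamma)+b\epsilon$ tends to the right hand side of
(\ref{global}). On the other hand, with
$B_\delta=(\epsilon-\delta,\epsilon+\delta)$,
\[
{\rm e}^{-N(b\epsilon+|b|\delta+\gamma\delta^2/2)}\,\Omega_N(B_\delta)\le W_N
\le{\rm e}^{-N(b\epsilon-|b|\delta)}\,\Omega_N(B_\delta)
+{\rm e}^{-N\gamma\delta^2/2}Z_N(b).
\]
Hence the limit of ${\cal G}(\gamma)+b\epsilon$ equals both
$\overline{s}(\epsilon)$ and $\underline{s}(\epsilon)$. This proves Theorem~2.

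Let us apply this to the Hamiltonians $H=N\sum_{k=1}^n g_k(M_k)$, where
$M_k=N^{-1}\sum_i f_k(q_i,p_i)$ and the $g_k$ are continuous. Put
\begin{equation}
\sigma(m)=\inf_{\zeta\in\mathbb{R}^n}\Big[\ln\int{\rm d}q\,{\rm d}p\,
{\rm e}^{\zeta\cdot f(q,p)}-\zeta\cdot m\Big],
\end{equation}
and suppose that the integral converges for some $\zeta$. After tilting by this
$\zeta$, Cram\'er's theorem~\cite{dz} gives (H1) for the image $\mu_N$ of the
phase space volume under $(M_1,\dots,M_n)$. We also assume (\ref{tail}) at one
$b>0$. It holds, in particular, for a kinetic term plus bounded interactions on
a configuration space of finite volume. Three representations are then covered.

(i) The choice $\phi=-\beta\sum_kg_k(m_k)$, with $I=\mathbb{R}$, turns
(\ref{global}) into the large deviation expression
$\sup\{\sigma(m):\sum_kg_k(m_k)=\epsilon\}$.

(ii) Let the first term be the kinetic energy in $d$ dimensions, and let the
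others be configurational, with sum $NU$. Integration over the momenta gives
$\phi=(d/2)\ln(2\pi/\beta)-\beta U(m)$ on $I=(0,\infty)$, where $m$ and $\sigma$
now refer to the configurational variables. We obtain
\begin{equation}
s(\epsilon)=\sup_{m:\,U(m)<\epsilon}\Big[\frac d2
\ln\frac{4\pi{\rm e}(\epsilon-U(m))}{d}+\sigma(m)\Big],
\end{equation}
which is the result of Ref.~\cite{campa}. Here the density of states is
nondecreasing for $Nd\ge2$. It is therefore bounded by its averages over the two
adjacent shells, and the definition of the entropy through a $\delta$ function
gives the same limit at every continuity point of $s$.

(iii) For the potential energy $\sum_iu(q_i)-|\sum_if(q_i)|^2/2N$, with $u$ and
$f$ bounded on a configuration space of finite volume, the Hubbard-Stratonovich
function
\[
\phi=\frac d2\ln\frac{2\pi}{\beta}-\frac{\beta|y|^2}{2}
+\ln\int{\rm d}q\,{\rm e}^{\beta[y\cdot f(q)-u(q)]}
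\]
satisfies the hypotheses. Complex zeros of the last integral do no harm, because
(H2) uses its logarithm only near the real axis. The three expressions are
therefore equal.

We now come to the hypothesis actually made in Ref.~\cite{leru}, which involves
only real temperatures. We allow it in a weaker form. Suppose that, uniformly
for real $\beta$ near $b$,
\begin{equation}\label{anal}
Z_N(\beta)=C_N\int_Y{\rm d}y\,\alpha(\beta,y)\,{\rm e}^{N\phi(\beta,y)}
+R_N(\beta),\qquad |R_N(\beta)|\le{\rm e}^{N(\psi(b)-\kappa)} .
\end{equation}
Here $\kappa>0$, $\ln C_N=o(N)$, $Y$ is a finite union of closed balls in
$\mathbb{R}^r$, and $\phi$ and $\alpha>0$ are real analytic near $\{b\}\times Y$.
An exact representation (\ref{rep}) reduces to (\ref{anal}) under the usual
conditions of Laplace's method: uniformly near $b$, the integral converges for
some $N$, and outside a compact set $\phi$ stays a fixed amount below its
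maximum.

Let ${\cal M}$ be the set of maximizers of $\phi(b,\cdot)$, let
$e(\beta,y)=-\partial_\beta\phi(\beta,y)$, and let ${\cal E}=e(b,{\cal M})$. The
left and right derivatives of $\psi$ at $b$ are $-\max{\cal E}$ and
$-\min{\cal E}$. There is thus a first order transition exactly when ${\cal E}$
has more than one point.

\medskip\noindent
{\bf Theorem 3.} {\it Assume (\ref{anal}).
\begin{itemize}
\item[(a)] If $\epsilon\in{\cal E}$, then $s(\epsilon)=\psi(b)+b\epsilon$.
Otherwise $\overline{s}(\epsilon)<\psi(b)+b\epsilon$.
\item[(b)] Let $p_N(\delta)$ be the canonical probability at $b$ that
$|H/N-\epsilon|<\delta$. If $\epsilon\in{\cal E}$, then
$p_N(\delta)\ge cN^{-r}$ for every $\delta>0$ and large $N$. Otherwise
$p_N(\delta)$ is exponentially small in $N$ for small $\delta$.
\item[(c)] Let $\epsilon_0$ be an isolated point of ${\cal E}$. Let $V$ be a
compact neighborhood in $Y$ of the points of ${\cal M}$ with energy
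$\epsilon_0$, containing no other point of ${\cal M}$. For all $\beta$ close to
$b$, on either side, every maximizer $y_\beta$ of $\phi(\beta,\cdot)$ on $V$
satisfies
\[
s(\epsilon_\beta)=\beta\epsilon_\beta+\phi(\beta,y_\beta),\qquad
\epsilon_\beta=e(\beta,y_\beta).
\]
\end{itemize}}
\medskip

We first verify (H1)--(H4), with $\mu_N=C_N\,{\rm d}y$ and
$z_N=\alpha\,{\rm e}^{N\phi}$. By compactness, $\phi$ and $\ln\alpha$ extend
holomorphically to a disc around $b$ that does not depend on $y$. Then (H3)
holds in a smaller disc, with $K$ a bound on $|\partial_\beta^2\phi|$.

The remainder $R_N$ is also holomorphic in the disc. It is bounded there by
${\rm e}^{CN}$, because $|Z_N(\beta)|\le Z_N({\rm Re}\,\beta)$. By the two
constants theorem~\cite{rans}, $\ln|R_N|$ is bounded in each half disc by the
average, with respect to harmonic measure, of its bounds on the diameter and on
the arc. The harmonic measure of the diameter tends to one near $b$. Hence
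$|R_N|\le{\rm e}^{N(\psi(b)-\kappa/2)}$ in a smaller disc. The hypotheses thus
hold for every center $\beta$ near $b$, with $J=[\beta-\tau,\beta+\tau]$ and
with common values of $\tau$, $K$ and $\ell=\psi(b)-\kappa/2$. Fix $\gamma$ with
$K\gamma<1$.

For (a), take $S=\psi(b)+b\epsilon$, so that $\Delta=0$ and Theorem~1 applies.
Chebyshev's inequality gives
$\overline{s}(\epsilon')\le\psi(b)+b\epsilon'$ for all $\epsilon'$, so that (A)
reduces to $\overline{s}(\epsilon)=S$. Since ${\cal G}\le\psi(b)$, (B) reduces
to $\epsilon\in{\cal E}$. This proves (a), and also the second half of (b).

For the first half of (b), let $y_0\in{\cal M}$ have energy $\epsilon$. The
function $F^*$ is Lipschitz, $F^*(y_0)=\psi(b)$, and $F_N^*=F^*+O(1/N)$. In
(\ref{WV}) and (\ref{positive}) we keep, among the positive terms, only those
with $|y-y_0|\le1/N$. This gives $W_N\ge cC_NN^{-r}{\rm e}^{N\psi(b)}$. The
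claim follows from $Z_N(b)\le CC_N{\rm e}^{N\psi(b)}$ and
$p_N(\delta)\ge W_N/Z_N(b)-{\rm e}^{-N\gamma\delta^2/2}$.

For (c), note that $\epsilon_\beta\to\epsilon_0$ and
$\phi(\beta,y_\beta)\to\psi(b)$ as $\beta\to b$. We check (B) with center
$\beta$ and energy $\epsilon_\beta$. On $V$ we have
$F^*(y)\le\phi(\beta,y)\le\phi(\beta,y_\beta)$, with equality at $y_\beta$.
On the closure of $Y\setminus V$, consider first the center $b$ and the energy
$\epsilon_0$. There $F^*(y)<\psi(b)$, because either $\phi(b,y)<\psi(b)$, or
$e(b,y)\ne\epsilon_0$ and $b$ is not the minimizer of $F$. By compactness and
continuity, $F^*<\phi(\beta,y_\beta)$ on this set for $\beta$ close to $b$.
Finally $\phi(\beta,y_\beta)>L$ for such $\beta$, and Theorem~1 applies. This
proves Theorem~3.

Part (c) shows that the metastable continuation of a coexisting phase gives, for
some distance past the transition, the true microcanonical equilibrium. It needs
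neither convexity in $\beta$ nor nondegeneracy of the maximum.

Parts (a) and (b) answer a question left open in Sec.~II of Ref.~\cite{leru}.
Leyvraz and Ruffo conjectured that short range systems have no analytic Landau
function, and noted that this requires the presence of competing extrema. They
considered one order parameter on the real line. In that case ${\cal M}$ is
finite, since $\phi(b,\cdot)$ is analytic and not constant. At a first order
transition, (a) then puts the entropy strictly below its double tangent at all
but finitely many intermediate energies, so that it is not concave. The entropy
of short range systems is concave~\cite{ruelle,lanford}. {\it Hence no short
range system has a representation (\ref{anal}) with finite ${\cal E}$ at a first
order transition; in particular, none has a representation with one order
parameter in the sense of Ref.~\cite{leru}.}

For arbitrary $r$, (b) excludes (\ref{anal}) whenever the probability of the
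small shells around some energy decays faster than any power of $N$, but not
exponentially. This is the behavior caused by an interface with positive surface
tension. A connection between metastable branches and nonconcavity was argued
heuristically in Refs.~\cite{leru,touch}. For certain lattice models at low
temperature, analytic continuation of the free energy is excluded by the
theorems of Isakov~\cite{isakov} and of Friedli and Pfister~\cite{fp}. The
argument above requires no low temperature expansion.

It might be thought that an exact representation, with $R_N=0$, would extend
Theorem~3 to all energies, at least in the sense that the entropy is always a
real stationary value of $\beta\epsilon+\phi$. We show that this is false. For a
large constant $T$, define the signed density
\begin{equation}
\omega_N(\epsilon)=\int_0^1{\rm d}u\,u^{2N-1/2}(1-u)^{6N}\,k_N(\epsilon+u),
\end{equation}
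where $k_N(x)=x^{-1/2}\cos(2NT\sqrt x)$ for $x>0$, and $k_N(x)=0$ otherwise.
Then $|\omega_N|\le2$, and $\omega_N=0$ for $\epsilon\le-1$. A Gaussian integral
and the substitution $u=y^2$ give, for $\beta>0$,
\begin{eqnarray}
\int{\rm d}\epsilon\,{\rm e}^{-N\beta\epsilon}\omega_N(\epsilon)
&=&2\sqrt{\frac{\pi}{N\beta}}\int_0^1{\rm d}y\,{\rm e}^{N\phi_1(\beta,y)},
\nonumber\\
\phi_1(\beta,y)&=&-\frac{T^2}{\beta}+\beta y^2+\ln\,[y^4(1-y^2)^6].
\end{eqnarray}

Let $0<\epsilon<1/(4T^2)$. Then $\omega_N$ is the real part of the integral over
$(0,1)$ of
\[
u^{2N-1/2}(1-u)^{6N}(\epsilon+u)^{-1/2}\,
{\rm e}^{2{\rm i}NT\sqrt{\epsilon+u}} .
\]
This function is holomorphic in the quadrant ${\rm Im}\,u>0$, ${\rm Re}\,u<1$,
and decays there at infinity. We replace $(0,1)$ by the path from $0$ to
$-\infty$ along the real axis, followed by the path from $1+{\rm i}\infty$ to
$1$. There are three contributions.

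For $u=-v<-\epsilon$, the two half-integer powers each supply a factor
$-{\rm i}$, and the direction of integration supplies a minus sign. The
contribution is therefore the positive number
\begin{equation}
A_N(\epsilon)=\int_\epsilon^\infty\frac{{\rm d}v}{\sqrt{v(v-\epsilon)}}\,
\Big[v^2(1+v)^6{\rm e}^{-2T\sqrt{v-\epsilon}}\Big]^N .
\end{equation}
By Laplace's method its exponent is
\begin{equation}
s_1(\epsilon)=\max_{x\ge0}\big[2\ln(\epsilon+x)+6\ln(1+\epsilon+x)
-2T\sqrt x\,\big],
\end{equation}
which is continuous and strictly increasing. Integrating only near $x=4/T^2$,
and using $16{\rm e}^{-4}>1/4$, gives $A_N\ge(T^{-4}/4)^N$ for large $N$,
uniformly in $\epsilon$.

The segment $-\epsilon<u<0$ contributes at most
$\pi[\epsilon^2(1+\epsilon)^6]^N\le\pi(T^{-4}/8)^N$ in modulus, for $T\ge2$. On
the ray $u=1+{\rm i}v$ one has
${\rm Im}\sqrt{\epsilon+u}\ge\min(v,\sqrt v)/3$. The integrand is bounded there
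by the $N$th power of
\[
(1+v^2)\,v^6\,{\rm e}^{-(2T/3)\min(v,\sqrt v)},
\]
an integrable function whose maximum is at most $CT^{-6}$. Fix $T$ so that
$CT^{-6}\le T^{-4}/8$. Then $\omega_N=A_N(1+o(1))>0$ uniformly for
$0<\epsilon<1/(4T^2)$.

It remains to make the density positive elsewhere. Put $\epsilon_1=1/(8T^2)$ and
\begin{equation}
h(\epsilon)=4-{\rm e}^{-\epsilon}-\frac{B}{1+B^2(\epsilon-\epsilon_1)^2}.
\end{equation}
For large $B$ we have $h(\epsilon_1)<s_1(\epsilon_1)$, while $h\ge1$ at all
$\epsilon\ge-1$ outside $(0,1/(4T^2))$. The density
$\omega_N+N^{-1/2}{\rm e}^{Nh}$ is therefore positive for large $N$. For every
$\beta>0$ its partition function is exactly
\begin{equation}
Z_N(\beta)=\frac1{\sqrt N}\left[2\sqrt{\frac\pi\beta}\int_0^1{\rm d}y\,
{\rm e}^{N\phi_1(\beta,y)}+\int_{-\infty}^\infty{\rm d}y\,
{\rm e}^{N\phi_2(\beta,y)}\right],
\end{equation}
with $\phi_2=h(y)-\beta y$. This is an analytic representation in which the
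order parameter ranges over two intervals, and it satisfies (\ref{anal}) at
every $b>0$.

Near $\epsilon_1$ the entropy is $s=s_1>h$. A real stationary point of
$\beta\epsilon+\phi_1$ would require $\epsilon=-T^2/\beta^2-y^2<0$. A real
stationary point of $\beta\epsilon+\phi_2$ has $y=\epsilon$, and its value is
$h(\epsilon)$. {\it On an interval of energies, the entropy thus exceeds every
real stationary value of $\beta\epsilon+\phi$.}

Let us close by locating the gap in the usual argument. The state that dominates
in this example is a stationary point of $\beta\epsilon+\phi_1$, with the real
positive $\beta=T/\sqrt{v-\epsilon}$ and the imaginary order parameter
$y={\rm i}\sqrt v$. Its stationary value is real, so that it causes no
oscillation, and positivity of the density of states does not exclude it.
Condition (\ref{crit}) is what prevents such states from dominating. We have not
determined the best constant in that condition. We also leave open whether an
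exact representation, with $\phi$ convex on the whole real $\beta$ axis, implies
(\ref{minmax}) without any assumption at complex temperature.

\end{document}
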